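\documentclass[10pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Id}{Id}
\newcommand{\D}{\mathsf{D}_4}
\newcommand{\gAut}{\mathbf{Aut}}
\newcommand{\iso}{\stackrel{\sim}{\to}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[proposition]{Remarks}

\title{Triality and descent for groups of type $^3\mathsf{D}_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G15, 11E72, 17A75}
\keywords{Triality, outer automorphism, trialitarian algebra,
  symmetric composition, cyclic composition, Galois descent.}

\begin{document}

\begin{abstract}
Knus and Tignol proved that, in characteristic not~$2$, an adjoint
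group of type $^3\D$ has an outer automorphism of order~$3$ exactly
when it comes from an induced cyclic composition, and that the
inducing symmetric compositions classify such automorphisms up to
conjugacy. We give a short proof. It attaches to the automorphism a
symmetric composition that is unique up to a unique isomorphism, so
that the composition need only be constructed over a splitting field.
No argument on Brauer classes and no prior result on triality in type
$^1\D$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an adjoint simple group of type $\D$ over a field $F$ of
characteristic not~$2$. The Galois action on the three outer vertices
of the Dynkin diagram defines a cubic \'etale $F$-algebra $L$, and
there is an exact sequence
\[
1\longrightarrow G(F)\xrightarrow{\ \Int\ }\gAut(G)(F)
\xrightarrow{\ \pi\ }\Aut_F(L).
\]
An element $\varphi\in\gAut(G)(F)$ is \emph{trialitarian} if
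$\varphi^3=\Id$ and $\pi(\varphi)\neq\Id$. For such an element to
exist, $L$ must have an automorphism of order~$3$. Hence $L$ is split
(type $^1\D$) or is a cyclic field extension (type $^3\D$).

For type $^1\D$, trialitarian automorphisms were matched with
symmetric compositions by Chernousov, Knus and Tignol~\cite{CKT}; see
also \cite{CEKT}, and \cite[\S5]{Als} for a categorical formulation.
Type $^3\D$ was settled by Knus and Tignol~\cite{KT}, in terms of the
trialitarian algebra $T=(E,L,\sigma,\alpha)$ attached to~$G$. They
show that $G$ has a trialitarian automorphism if and only if
$T\cong\End\Gamma$ for an induced cyclic composition $\Gamma$, and
that the conjugacy classes with a given image under $\pi$ correspond
to the symmetric compositions that induce $\Gamma$.\footnote{We follow
the numbering of the September 2014 preprint of \cite{KT}. Its
Theorems~3.1 and~4.2 have the word ``reduced'' where ``induced'' is
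meant, as its abstract, introduction and proofs show.} The purpose of
this note is to give a simpler proof of their result, which is
Theorem~\ref{th:groups} below.

The proof in \cite{KT} first deduces that $E$ is split from the
corresponding result for type $^1\D$ (\cite{Gar}, \cite{CEKT}), and
uses the fact that $T$ is then of the form $\End\Gamma$. Three lemmas,
built on a comparison of two representations of a Clifford algebra,
lift the automorphism to an isotopy of $\Gamma$. The lift is
normalized by splitting a crossed product and applying Hilbert's
Theorem~90, and its fixed space is the symmetric composition. A second
application of Theorem~90 deals with conjugacy.

We keep from \cite{KT} the idea of lifting to an isotopy and taking
fixed vectors (compare also \cite[\S2.4]{EK}), and simplify the rest in
three ways. The lifting comes from bracketing one product of three
operators in two ways (Lemma~\ref{lem:lift}). The normalization is one
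explicit rescaling (Proposition~\ref{prop:fix}). Finally, the
statement that classifies the automorphisms,
Theorem~\ref{th:main}(ii), also applies to the action of a Galois
group. It therefore lets us descend from a splitting field, and the
splitting of $E$ and the existence of $\Gamma$ become consequences of
the theorem instead of prerequisites. The case where $L$ is split is
covered at the same time.

Compositions are treated in \S\ref{sec:comp}, trialitarian algebras in
\S\ref{sec:alg}, and groups in \S\ref{sec:groups}. From \cite{BoI} we
take the definitions and their first consequences, and the dictionary
between groups and trialitarian algebras in which the theorem is
phrased. We use two further standard tools, both also used
in~\cite{KT}. For a bijection $u$, write $\Int(u)$ for the map
$a\mapsto uau^{-1}$.
\begin{itemize}
\item \emph{Skolem--Noether.} Let $\nu$ be an automorphism of a finite
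product of fields $R$, and let $M$, $M'$ be free $R$-modules of
rank~$8$. Every $\nu$-semilinear ring isomorphism
$\End_RM\to\End_RM'$ is $\Int(u)$ for a $\nu$-semilinear bijection
$u\colon M\to M'$, unique up to $R^\times$. (A choice of bases reduces
this to the linear case over each factor of $R$.)
\item \emph{Galois descent.} If $K/F$ is a finite Galois extension
whose group acts semilinearly on a $K$-module $M$, with fixed space
$M_0$, then $M=M_0\otimes_FK$ \cite[(18.1)]{BoI}. The same is evident
for $K=F\times F\times F$ and the group of cyclic permutations of the
factors.
\end{itemize}

\section{Compositions and their isotopies}
\label{sec:comp}

Fix a cubic \'etale $F$-algebra $L$ with an $F$-automorphism $\rho$ of
order~$3$, and put $\theta=\rho^2$. We do not require $L$ to be a
field. The letter $\nu$ always denotes a ring automorphism of $L$ that
commutes with $\rho$. It preserves the fixed ring $F$ of $\rho$, but
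\emph{it need not be the identity on $F$}.

A \emph{cyclic composition} $\Gamma=(V,Q,*)$ over $(L,\rho)$ is a free
$L$-module $V$ of rank~$8$ with a nonsingular quadratic form $Q$ and a
biadditive product $*$, which is $\rho$-semilinear in the first
variable and $\theta$-semilinear in the second, such that
\[
Q(x*y)=\rho(Q(x))\,\theta(Q(y)),\qquad
b_Q(x*y,z)=\rho\bigl(b_Q(y*z,x)\bigr).
\]
Here $b_Q$ is the polar form of $Q$. One then has
\begin{equation}\label{eq:flex}
(x*y)*x=\theta(Q(x))\,y,\qquad x*(y*x)=\rho(Q(x))\,y,
\end{equation}
see \cite[\S36.B]{BoI}. Since $Q$ takes invertible values, every
vector is a product. For $\lambda\in L^\times$, the axioms are
inherited by
\[
\Gamma_\lambda=(V,\ \rho(\lambda)\theta(\lambda)Q,\ *_\lambda),
\qquad\text{where } x*_\lambda y=\lambda(x*y).
\]

A \emph{$\nu$-isotopy} $\Gamma\to\Gamma'=(V',Q',*')$ is a
$\nu$-semilinear bijection $u\colon V\to V'$ such that, for some
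$\mu\in L^\times$ and all $x,y\in V$,
\begin{equation}\label{eq:isot}
u(x)*'u(y)=\mu\,u(x*y),\qquad
Q'(u(x))=\rho(\mu)\theta(\mu)\,\nu(Q(x)).
\end{equation}
The second equation follows from the first, by computing
$u(x)*'(u(y)*'u(x))$ with \eqref{eq:flex}. We call $\mu$ the
\emph{multiplier} of $u$. (In \cite{KT} this name is given to
$\nu^{-1}(\mu)$.)

A \emph{symmetric composition} $\Sigma=(S,n,\star)$ over $F$ is a
nonsingular quadratic space of dimension~$8$ with a bilinear product
satisfying $n(x\star y)=n(x)n(y)$ and
$b_n(x\star y,z)=b_n(x,y\star z)$. For an automorphism $\gamma$ of
$F$, a \emph{$\gamma$-isomorphism} $g\colon\Sigma\to\Sigma'$ is a
$\gamma$-semilinear bijection that preserves products. It satisfies
$n'\circ g=\gamma\circ n$, because $x\star(y\star x)=n(x)y$
\cite[(34.1)]{BoI}.

The module $S\otimes_FL$, with the form $n_L$ and the product
\[
(x\otimes a)*(y\otimes b)=(x\star y)\otimes\rho(a)\theta(b),
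\]
is a cyclic composition $\Sigma\otimes(L,\rho)$ \cite[(36.11)]{BoI}.
The map $\widehat\rho=\Id_S\otimes\rho$ is a $\rho$-isotopy of this
composition, of order~$3$. We say that $\Sigma$ \emph{induces}
$\Gamma$, and that $\Gamma$ is \emph{induced}, if there is an
$L$-linear isotopy $\Sigma\otimes(L,\rho)\to\Gamma$. Allowing $\rho$-
or $\theta$-isotopies gives the same notion, as one can compose with a
power of~$\widehat\rho$.

\begin{proposition}\label{prop:fix}
Let $t\colon\Gamma\to\Gamma$ be a $\rho$-isotopy with
$t^3\in L^\times$. There are a symmetric composition $\Sigma$ over
$F$, an $L$-linear isotopy $f\colon\Sigma\otimes(L,\rho)\to\Gamma$ and
$\lambda\in L^\times$ such that $\lambda t=f\widehat\rho f^{-1}$.
\end{proposition}

\begin{proof}
Let $\mu$ be the multiplier of $t$. Put $\lambda=\rho(\mu)^{-1}$ and
$s=\lambda t$. Since $\theta(\lambda)\mu=1$,
\[
s(x)*_\lambda s(y)=\lambda\rho(\lambda)\theta(\lambda)\mu\,t(x*y)
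=\lambda\rho(\lambda)\,t(x*y)=s(x*_\lambda y).
\]
So $s$ is a $\rho$-isotopy of $\Gamma_\lambda$ with multiplier~$1$.
Its cube is a scalar $\xi\in L^\times$. This scalar commutes with $s$,
so $\rho(\xi)=\xi$. It also preserves the product, so $\xi^2=\xi$.
Hence $s^3=\Id$.

Let $S$ be the fixed space of $s$. By Galois descent the natural map
$f\colon S\otimes_FL\to V$ is bijective, and
$s=f\widehat\rho f^{-1}$. By \eqref{eq:isot} for $s$, the product of
$\Gamma_\lambda$ maps $S\times S$ to $S$, and its quadratic form maps
$S$ to $F$. On $S$, the axioms of $\Gamma_\lambda$ become those of a
symmetric composition $\Sigma$, and $f$ identifies
$\Sigma\otimes(L,\rho)$ with $\Gamma_\lambda$. Thus $f$ is an isotopy
to $\Gamma$, with multiplier $\lambda^{-1}$.
\end{proof}

\section{Automorphisms of trialitarian algebras}
\label{sec:alg}

For an $L$-module or $L$-algebra $M$, let ${}^\rho M$ be a copy
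$\{{}^\rho x\mid x\in M\}$ of $M$ on which scalars act by
$\rho(a)\,{}^\rho x={}^\rho(ax)$. Define ${}^\theta M$ likewise. Maps
are carried over to these copies in the obvious way, so that
${}^\rho(\End_LV)=\End_L({}^\rho V)$.

Let $\Gamma=(V,Q,*)$ be a cyclic composition over $(L,\rho)$. The
$L$-linear maps
\[
\ell_x\colon{}^\rho V\to{}^\theta V,\quad
{}^\rho y\mapsto{}^\theta(x*y),
\qquad\quad
r_x\colon{}^\theta V\to{}^\rho V,\quad
{}^\theta y\mapsto{}^\rho(y*x)
\]
depend $L$-linearly on $x\in V$, and \eqref{eq:flex} says that
$r_x\ell_x$ and $\ell_xr_x$ are multiplication by $Q(x)$. Hence
$x\mapsto\bigl(\begin{smallmatrix}0&r_x\\ \ell_x&0\end{smallmatrix}\bigr)$
defines a homomorphism from the Clifford algebra $C(V,Q)$ to
$\End_L({}^\rho V\oplus{}^\theta V)$. It is bijective, since over each
factor of $L$ both algebras are simple of dimension $2^8$. Its even
part is an isomorphism
\begin{equation}\label{eq:alpha}
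\alpha_*\colon C_0(V,Q)\iso\End_L({}^\rho V)\times\End_L({}^\theta V),
\qquad xy\mapsto(r_x\ell_y,\ \ell_xr_y).
\end{equation}
Let $\sigma_Q$ be the adjoint involution of $Q$. The Clifford algebra
$C(\End_LV,\sigma_Q)$ is identified with $C_0(V,Q)$ by sending the
image of the endomorphism $z\mapsto b_Q(y,z)x$ to $xy$
\cite[(8.8)]{BoI}. One sets
$\End\Gamma=(\End_LV,L,\sigma_Q,\alpha_*)$.

The \emph{trialitarian algebras} with center $L$ are the twisted forms
of these objects \cite[\S\S43, 44]{BoI}. Thus such an algebra
$T=(E,L,\sigma,\alpha)$ consists of a central simple $L$-algebra $E$ of
degree~$8$, an orthogonal involution $\sigma$, and an isomorphism
$\alpha\colon C(E,\sigma)\iso{}^\rho E\times{}^\theta E$. Over some
finite Galois extension $K/F$ it becomes $L_K$-linearly isomorphic to
$\End\Gamma$, for a cyclic composition $\Gamma$ over
$(L_K,\rho_K)=(L\otimes_FK,\rho\otimes\Id)$. The choice between $\rho$
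and $\theta$ is immaterial here: the opposite product $y*x$ is a cyclic
composition for $\theta$, and it gives the same map \eqref{eq:alpha}
with the factors listed in the other order.

A \emph{$\nu$-isomorphism} $T\to T'$ is a $\nu$-semilinear ring
isomorphism $\phi\colon E\to E'$ such that
\[
\sigma'\circ\phi=\phi\circ\sigma
\qquad\text{and}\qquad
\alpha'\circ C(\phi)=({}^\rho\phi\times{}^\theta\phi)\circ\alpha .
\]
When $\nu$ is $F$-linear, these are the usual isomorphisms of
trialitarian algebras that restrict to $\nu$ on $L$. For a symmetric
composition $\Sigma$, put
\[
T_\Sigma=\End\bigl(\Sigma\otimes(L,\rho)\bigr),\qquad
\tau_\Sigma=\Int(\widehat\rho).
\]
Then $\tau_\Sigma$ is a $\rho$-automorphism of $T_\Sigma$ of order~$3$,
with fixed ring $\End_FS$.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $T$ be any trialitarian algebra with center $L$, and
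$\tau$ a $\rho$-automorphism of $T$ with $\tau^3=\Id$. There are a
symmetric composition $\Sigma$ over $F$ and an $L$-linear isomorphism
$\psi\colon T_\Sigma\to T$ such that $\tau=\psi\tau_\Sigma\psi^{-1}$.
\item[(ii)] Let $\phi\colon T_\Sigma\to T_{\Sigma'}$ be a
$\nu$-isomorphism with $\phi\tau_\Sigma=\tau_{\Sigma'}\phi$. Then
$\phi=\Int(g\otimes\nu)$ for a unique $\nu|_F$-isomorphism
$g\colon\Sigma\to\Sigma'$.
\end{enumerate}
\end{theorem}

We need one lemma, a form of the principle of triality. For
$\Gamma=\Gamma'$, $L$ a field and $\nu\in\Gal(L/F)$, its statement is
found in \cite[Lemma~3.4]{KT}; for related results see
\cite[(35.4)]{BoI}, \cite[\S4]{CKT} and \cite{BT}. We prove it
directly.

\begin{lemma}\label{lem:lift}
Let $\Gamma$, $\Gamma'$ be cyclic compositions over $(L,\rho)$. A
$\nu$-semilinear bijection $u\colon V\to V'$ is a $\nu$-isotopy if and
only if $\Int(u)$ is a $\nu$-isomorphism $\End\Gamma\to\End\Gamma'$.
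\end{lemma}

\begin{proof}
As $\nu$ commutes with $\rho$, the form $\nu^{-1}\circ Q'\circ u$ and
the product $u^{-1}(u(x)*'u(y))$ make $V$ a cyclic composition over
$(L,\rho)$. Replacing $\Gamma'$ by this copy of it, we may assume that
$V'=V$ and that $u$ and $\nu$ are identity maps.

The equality $\sigma_{Q'}=\sigma_Q$ means that $Q'=mQ$ for some
$m\in L^\times$. In that case $C(\Id)$ maps $xy\in C_0(V,Q)$ to
$m^{-1}xy\in C_0(V,Q')$. So, by \eqref{eq:alpha}, the identity is an
isomorphism $\End\Gamma\to\End\Gamma'$ if and only if there is
$m\in L^\times$ with
\begin{equation}\label{eq:rel}
Q'=mQ,\qquad r'_x\ell'_y=m\,r_x\ell_y,\qquad
\ell'_xr'_y=m\,\ell_xr_y\qquad(x,y\in V).
\end{equation}
If $u$ is an isotopy with multiplier $\mu$, then
$\ell'_x=\theta(\mu)\ell_x$ and $r'_x=\rho(\mu)r_x$, and
\eqref{eq:rel} holds with $m=\rho(\mu)\theta(\mu)$.

Conversely, assume \eqref{eq:rel}. The two ways of bracketing
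$\ell'_xr'_y\ell'_z$ give
\begin{equation}\label{eq:assoc}
\ell_xr_y\ell'_z=\ell'_xr_y\ell_z\qquad(x,y,z\in V).
\end{equation}
Choose $e\in V$ with $Q(e)\in L^\times$, so that $\ell_e$, $r_e$ and
$\ell'_e$ are invertible. For $x=y=e$, \eqref{eq:assoc} reads
$\ell'_z=c\,\ell_z$, where $c=Q(e)^{-1}\ell'_er_e$. Substituting this
in \eqref{eq:assoc} with $z=e$, and cancelling $\ell_e$, we get
$\ell_xr_yc=c\,\ell_xr_y$. The maps $\ell_xr_y$ generate the algebra
$\End_L({}^\theta V)$, by \eqref{eq:alpha}. Hence $c\in L^\times$, and
$\ell'_x=c\,\ell_x$ says that $x*'y=\rho(c)(x*y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(ii) The map $\phi$ restricts to an isomorphism $\End_FS\to\End_FS'$
between the fixed rings. By Skolem--Noether this restriction is
$\Int(g)$ for a $\nu|_F$-semilinear bijection $g\colon S\to S'$,
unique up to $F^\times$. Then $\phi=\Int(g\otimes\nu)$, because the two
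maps agree on $\End_FS$ and on $L$. By Lemma~\ref{lem:lift},
$g\otimes\nu$ is an isotopy, so there is $\mu\in L^\times$ with
\[
g(x)\star'g(y)=\mu\,g(x\star y)\qquad(x,y\in S).
\]
The vectors $g(x)\star'g(y)$ and $g(x\star y)$ lie in $S'$ and are not
always zero, so $\mu\in F^\times$. Replacing $g$ by $ag$, with
$a\in F^\times$, replaces $\mu$ by $a\mu$. Hence exactly one choice of
$g$ has $\mu=1$.

(i) Suppose first that $T=\End\Gamma$. By Skolem--Noether and
Lemma~\ref{lem:lift}, $\tau=\Int(t)$ for a $\rho$-isotopy $t$ of
$\Gamma$, and $t^3\in L^\times$ because $\tau^3=\Id$. Take $\Sigma$
and $f$ from Proposition~\ref{prop:fix}, and put $\psi=\Int(f)$.

In general, this case applies over some finite Galois extension $K/F$.
So we may identify $(T_K,\tau_K)$ with
$(T_{\widetilde\Sigma},\tau_{\widetilde\Sigma})$ for a symmetric
composition $\widetilde\Sigma$ over $K$. For $\gamma\in\Gal(K/F)$, put
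$\nu_\gamma=\Id_L\otimes\gamma$. The map $\Id_E\otimes\gamma$ is a
$\nu_\gamma$-automorphism of $T_K$ that commutes with $\tau_K$. By
(ii) over $K$,
\begin{equation}\label{eq:gal}
\Id_E\otimes\gamma=\Int(g_\gamma\otimes\nu_\gamma)
\end{equation}
for a unique $\gamma$-automorphism $g_\gamma$ of $\widetilde\Sigma$.
Uniqueness gives $g_{\gamma\delta}=g_\gamma g_\delta$. By Galois
descent, the vectors fixed by all the $g_\gamma$ form a symmetric
composition $\Sigma=(S,n,\star)$ over $F$, with
$\widetilde\Sigma=\Sigma_K$ and $g_\gamma=\Id_S\otimes\gamma$. Our
identification now reads $(T,\tau)_K=(T_\Sigma,\tau_\Sigma)_K$, and
\eqref{eq:gal} says that the actions of $\Gal(K/F)$ on the two sides
coincide. Restricting it to the fixed points gives $\psi$.
\end{proof}

The next statement contains Theorems~3.1 and~3.5 of \cite{KT}. For an
$L$-linear isotopy $f\colon\Sigma\otimes(L,\rho)\to\Gamma$, write
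$\tau_{(\Sigma,f)}=\Int(f\widehat\rho f^{-1})$.

\begin{corollary}\label{cor:conj}
The automorphisms $\tau$ of $\End\Gamma$ with $\tau^3=\Id$ and
$\tau|_L=\rho$ are exactly the maps $\tau_{(\Sigma,f)}$. Two of them,
$\tau_{(\Sigma,f)}$ and $\tau_{(\Sigma',f')}$, are conjugate in
$\Aut_F(\End\Gamma)$ if and only if $\Sigma\cong\Sigma'$.
\end{corollary}

\begin{proof}
By Skolem--Noether and Lemma~\ref{lem:lift}, the maps $\Int(f)$ are
exactly the $L$-linear isomorphisms $T_\Sigma\to\End\Gamma$. So the
first claim follows from Theorem~\ref{th:main}(i). Moreover,
$\tau_{(\Sigma,f)}$ and $\tau_{(\Sigma',f')}$ are conjugate if and only
if some $F$-linear isomorphism $\phi\colon T_\Sigma\to T_{\Sigma'}$
satisfies $\phi\tau_\Sigma=\tau_{\Sigma'}\phi$. If such a $\phi$
exists, then $\phi|_L$ commutes with $\rho$, and
Theorem~\ref{th:main}(ii) gives $\Sigma\cong\Sigma'$. Conversely, an
isomorphism $g\colon\Sigma\to\Sigma'$ gives
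$\phi=\Int(g\otimes\Id_L)$.
\end{proof}

\section{Groups of type $\D$ with trialitarian automorphisms}
\label{sec:groups}

The dictionary between algebras and groups is \cite[(44.8)]{BoI}: the
functor $T\mapsto\gAut_L(T)$, where $L$ is the center of $T$, is an
equivalence from the groupoid of trialitarian algebras over $F$ to
that of adjoint simple groups of type $\D$ over $F$. Thus each such
group is $G=\gAut_L(T)$ for some $T$, unique up to isomorphism, and
conjugation gives an isomorphism
\begin{equation}\label{eq:dict}
\Aut_F(T)\iso\gAut(G)(F),\qquad \tau\mapsto\Int(\tau).
\end{equation}
Under it, $\pi$ becomes restriction to $L$.

\begin{theorem}[Knus--Tignol {\cite[Th.~4.2]{KT}}]\label{th:groups}
Let $G=\gAut_L(T)$ be an adjoint simple group of type $^3\D$ over $F$.
\begin{enumerate}
\item[(i)] The group $G$ has a trialitarian automorphism over $F$ if
and only if $T\cong\End\Gamma$ for an induced cyclic composition
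$\Gamma$.
\item[(ii)] Each trialitarian automorphism $\varphi$ of $G$ equals
$\Int(\tau)$ for a unique $\tau\in\Aut_F(T)$, and this $\tau$ satisfies
$\tau^3=\Id$ and $\tau|_L=\pi(\varphi)$. Let $\rho$ be either
generator of $\Gal(L/F)$, and suppose $T=\End\Gamma$ with $\Gamma$ a
cyclic composition over $(L,\rho)$. Then
$\Sigma\mapsto\Int(\tau_{(\Sigma,f)})$ gives a bijection from the
isomorphism classes of symmetric compositions inducing $\Gamma$ to the
$\gAut(G)(F)$-conjugacy classes of trialitarian automorphisms
$\varphi$ with $\pi(\varphi)=\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:dict}, the trialitarian automorphisms of $G$ correspond
bijectively, and compatibly with conjugation, to the
$\tau\in\Aut_F(T)$ with $\tau^3=\Id$ and $\tau|_L\neq\Id$. So (ii)
follows from Corollary~\ref{cor:conj}. If such a $\tau$ exists, then
Theorem~\ref{th:main}(i) with $\rho=\tau|_L$ gives
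$T\cong\End(\Sigma\otimes(L,\rho))$. Conversely, if $\Gamma$ is
induced, then $\End\Gamma$ has the automorphism $\tau_{(\Sigma,f)}$.
This proves (i).
\end{proof}

\begin{remarks}
(i) We never used that $L$ is a field. The theorem therefore holds for
type $^1\D$ as well, with $\rho$ either automorphism of $L$ of
order~$3$ and conjugacy taken among the $\varphi$ with
$\pi(\varphi)=\rho$. That case is known in every characteristic from
\cite{CKT}, \cite{CEKT}. The theorem also passes to simply connected
groups, which have the same automorphisms as their adjoint quotients.

\smallbreak\noindent
(ii) The preliminary result \cite[Th.~4.1]{KT}, which we did not need,
asserts that $E$ is split under the weaker hypothesis that $G$ has an
outer automorphism whose cube is inner. It follows from a standard
computation (compare \cite{Gar}). The hypothesis gives a
$\rho$-automorphism of $T$, of some order, hence isomorphisms of
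$L$-algebras ${}^\rho E\cong E\cong{}^\theta E$. In degree~$8$, the
Brauer classes of the two components of $C(E,\sigma)$ add up to $[E]$
\cite[(9.12)]{BoI}. So $[E]=2[E]$, that is, $[E]=0$.
\end{remarks}

\begin{thebibliography}{9}

\bibitem{Als}
S.~Alsaody.
Composition algebras and outer automorphisms of algebraic groups.
arXiv:1504.01278.

\bibitem{BT}
D.~Barry and J.-P.~Tignol.
Trialitarian triples.
\emph{Doc. Math.}, 28:939--1026, 2023.

\bibitem{CEKT}
V.~Chernousov, A.~Elduque, M.-A.~Knus, and J.-P.~Tignol.
Algebraic groups of type $\D$, triality, and composition algebras.
\emph{Doc. Math.}, 18:413--468, 2013.

\bibitem{CKT}
V.~Chernousov, M.-A.~Knus, and J.-P.~Tignol.
Conjugacy classes of trialitarian automorphisms and symmetric
compositions.
\emph{J. Ramanujan Math. Soc.}, 27:479--508, 2012.

\bibitem{EK}
A.~Elduque and M.~Kochetov.
Gradings on the Lie algebra $D_4$ revisited.
arXiv:1412.5076.

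\bibitem{Gar}
S.~Garibaldi.
Outer automorphisms of algebraic groups and determining groups by
their maximal tori.
\emph{Michigan Math. J.}, 61(2):227--237, 2012.

\bibitem{BoI}
M.-A.~Knus, A.~Merkurjev, M.~Rost, and J.-P.~Tignol.
\emph{The Book of Involutions}.
Colloquium Publications~44. American Mathematical Society,
Providence, RI, 1998.

\bibitem{KT}
M.-A.~Knus and J.-P.~Tignol.
Triality and algebraic groups of type $^3\D$.
\emph{Doc. Math.}, Extra Volume Merkurjev, 2015.
Preprint arXiv:1409.1718, September 2014.

\end{thebibliography}
\end{document}
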